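\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[utf8]{inputenc}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\na}{\nabla}
\newcommand{\dd}{\mathrm d}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\supp}{\mathrm{supp}\,}

\title{Optimal nonlinear drifts for the speed of convergence of a diffusion with prescribed noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a Gaussian law with covariance $S^{-1}$ on $\R^N$ and a diffusion matrix of trace $N$, the best rate of convergence of a linear diffusion is $\max\sigma(S)$. Guillin and Monmarché asked whether this rate can be reached for every potential $V$ with $\na^2V\geq S$. We show that it can. For $N\geq2$, the supremum of the entropic rates of Lipschitz drifts is $N\max\sigma(S)$ in the Gaussian case, and at least that whenever $\na^2V\geq S$ is bounded. Without a growth constraint on the drift, any smooth positive density can be sampled, with any non-zero constant diffusion matrix, in an arbitrarily short time, uniformly in the starting point. If only drifts $J\na V$ with $J$ constant are added, the answer is negative unless $S$ is scalar.
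\end{abstract}

\section{Introduction}

Let $V$ be a smooth function on $\R^N$ with $\int e^{-V}<\infty$, and let $\mu$ be the probability measure proportional to $e^{-V}\dd x$. A large family of samplers of $\mu$ is given by
\begin{equation}\label{SDE}
\dd X_t=\big(-D\na V(X_t)+b(X_t)\big)\dd t+\sqrt{2D}\,\dd B_t,\qquad \na\cdot(be^{-V})=0,
\end{equation}
where $D$ is a constant positive semi-definite matrix. One would like to know how fast such a process can converge when the amount of noise is limited by $\tr D\leq N$.

For $V(x)=\frac12x^TSx$ and a linear drift $b$, the problem is solved. With $D=I_N$ the best rate is $\tr S/N$ \cite{HHS,LNP}. Guillin and Monmarché \cite{GM} proved that, when $D$ is also optimized, it becomes the largest eigenvalue $\max\sigma(S)$ of $S$. Arnold and Signorello \cite{AS} then obtained this rate in $L^2$ with a prefactor arbitrarily close to $1$, and with a better bound on the drift. The last section of \cite{GM} asks whether a divergence-free drift and a constant, possibly degenerate, diffusion matrix can give the rate $\max\sigma(S)$ under the sole assumption $\na^2V\geq S$.

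Nonlinear drifts have been studied for non-degenerate noise. On a compact manifold, the effect of a large incompressible flow is described in \cite{CKRZ,FHPS}. Flows giving arbitrarily large rates are known on the torus \cite{IXZ}, and for planar Gaussian laws \cite{DFY}. Christie, Feng, Iyer and Novikov \cite{CFIN} make the mixing time of a Gibbs measure on the torus arbitrarily small with time-dependent flows, and leave the case of $\R^N$ open. The closest work we know is that of Feng, Li, Liu and Xu \cite{FLLX}. For $D=I_N$ and under growth conditions on $V$, they obtain arbitrarily fast decay on $\R^N$ in $L^2$, hence in entropy for initial laws whose density with respect to $\mu$ is bounded above and below. They raise the case of other initial laws as an open question. The restriction matters: we will see that, for a Gaussian law, the entropic rate of a Lipschitz drift over all initial laws is bounded, although its $L^2$ rate is not.

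The aim of this work is to answer the question of \cite{GM}, and to identify the optimal rate in three classes of drifts. The results are stated in Section 2 and proved in Section 3. Section 4 contains an example and some remaining questions.

\subsubsection*{Notations}

Throughout, $N\geq2$, $S$ is symmetric positive definite and $\lambda=\max\sigma(S)$. Smooth means $C^\infty$, Lipschitz means globally Lipschitz, and $B_R$ is the open ball of radius $R$ centred at $0$. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$, $\|\nu-\nu'\|_{TV}=\sup_E|\nu(E)-\nu'(E)|$, and $\ent(\nu|\mu)=\int h\ln h\,\dd\mu$ if $\nu=h\mu$ (and $+\infty$ if $\nu$ has no density). Finally $\dv_\mu F=e^V\na\cdot(e^{-V}F)$.

\subsubsection*{Basic facts about diffusions in divergence form}

We call \emph{field} a matrix-valued function
\[M=D+\sum_kw_kw_k^T+J,\]
where the $w_k\in C_c^\infty(\R^N;\R^N)$ have locally finite supports and $J$ is smooth and antisymmetric. We set $L_Mf=\dv_\mu(M\na f)$. If there is no $w_k$, then $L_M$ is the generator of \eqref{SDE} with
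\begin{equation}\label{bJ}
b=J\na V+\dv J,\qquad(\dv J)_j=\sum_i\partial_iJ_{ij},
\end{equation}
and this drift satisfies $\na\cdot(be^{-V})=0$. We denote by $P_t$ and $P_t^*$ the semigroups of $L_M$ and $L_{M^T}$, and by $R_\beta=\int_0^\infty e^{-\beta t}P_t\,\dd t$ and $R_\beta^*$ their resolvents.

A field is \emph{conservative} if there are smooth functions $W,W^*\geq1$, tending to infinity at infinity, such that $L_MW\leq CW$ and $L_{M^T}W^*\leq CW^*$. In that case neither diffusion explodes, $(t,x)\mapsto P_tf(x)$ is continuous for bounded continuous $f$, and $P_t^*$ is the adjoint of $P_t$ in $L^2(\mu)$. Indeed, for $\chi^2M$ with $\chi\in C_c^\infty$, continuity is classical and duality follows by differentiating $s\mapsto\int P_sf\,P^*_{t-s}g\,\dd\mu$. Both pass to the limit $\chi\uparrow1$, since the probability of leaving $B_R$ before time $t$ is at most $e^{Ct}W(x)/\inf_{|y|=R}W(y)$. In particular $\mu$ is invariant, and
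\[d_M(t)=\sup_x\|\delta_xP_t-\mu\|_{TV}\]
is non-increasing. By duality, $P_tf$ and $R_\beta f$ solve $\partial_tu=L_Mu$ and $(\beta-L_M)u=f$ in the sense of distributions.

We may write $L_M=\sum_{j\geq1}Y_j^2+Y_0$, where the $Y_j$, $j\geq1$, are the columns of $\sqrt D$ and the $w_k$. We say that $M$ satisfies \emph{Hörmander's condition} if, for both $M$ and $M^T$, these $Y_j$ and the iterated brackets of $Y_0,Y_1,\dots$ span $\R^N$ at every point. Then $\partial_t-L_M$ and $\beta-L_M$ are hypoelliptic, and likewise for $M^T$ \cite{Hor}.

\section{Main results}

Let $\mathcal I(V)$ be the set of pairs $(D,b)$ such that $\tr D\leq N$, $b$ is smooth, $\na\cdot(be^{-V})=0$ and \eqref{SDE} does not explode. The \emph{rate} $\rho(D,b)$ is the supremum of the numbers $r$ for which there is a constant $C$ such that
\begin{equation}\label{rate}
\ent(\nu P_t|\mu)\leq Ce^{-2rt}\,\ent(\nu|\mu)\qquad\text{for all $t\geq0$ and all probability laws $\nu$.}
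\end{equation}
For linear diffusions this is the rate optimized in \cite{GM} (see also \cite{AE}). Our first result shows that passing from linear to Lipschitz drifts multiplies the optimum by exactly the dimension, and that the gain is not specific to Gaussian laws.

\begin{thm}\label{T1}
If $\na^2V$ is bounded and $\na^2V\geq S$, then
\[\sup\{\rho(D,b):\ (D,b)\in\mathcal I(V),\ b\text{ Lipschitz}\}\ \geq\ N\max\sigma(S).\]
Equality holds for $V(x)=\frac12x^TSx$.
\end{thm}

For a Gaussian law the successive optimal rates are thus
\[\min\sigma(S)\ \leq\ \frac{\tr S}N\ \leq\ \max\sigma(S)\ <\ N\max\sigma(S).\]
They correspond to $D=I_N$ and $b=0$, to $D=I_N$ and $b$ linear, to free $D$ and $b$ linear, and to free $D$ and $b$ Lipschitz. If the Lipschitz constraint is removed, no bound is left. Moreover no assumption on $V$ is needed, and $D$ can be prescribed, for instance of rank one.

\begin{thm}\label{T2}
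Let $V$ be any smooth function with $\int e^{-V}<\infty$, and let $D\neq0$ be positive semi-definite. For all $\tau,\varepsilon>0$ there is a smooth time-independent drift $b$ of the form \eqref{bJ} such that \eqref{SDE} does not explode, leaves $\mu$ invariant, and satisfies
\[\sup_{x\in\R^N}\|\delta_xP_\tau-\mu\|_{TV}\leq\varepsilon.\]
In particular, for all $r>0$ and $C>1$, the drift can be chosen so that \eqref{rate} holds, together with the same inequality for the $\chi^2$ divergence.
\end{thm}

This answers the question of \cite{GM} in the affirmative. The question also has a narrower reading, in which only the drifts $b=J\na V$ with $J$ constant and antisymmetric are allowed; for quadratic $V$ these are the linear ones. They belong to the class
\[\mathcal I_0(V)=\{(D,b)\in\mathcal I(V):\ b\cdot\na V=0\}\]
of drifts that conserve the energy or, equivalently, satisfy $\na\cdot b=0$. The next result shows that this property alone is responsible for the bound of \cite{GM}, and that in the narrower reading the answer is negative.

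\begin{thm}\label{T3}
\begin{enumerate}
\item[(i)] If $V(x)=\frac12x^TSx$, then $\rho(D,b)\leq\max\sigma(S)$ for all $(D,b)\in\mathcal I_0(V)$.
\item[(ii)] If $S$ is not a multiple of $I_N$, there is a smooth $V$ with $\na^2V\geq S$ such that $\rho(D,b)<\max\sigma(S)$ for all $(D,b)\in\mathcal I_0(V)$.
\end{enumerate}
\end{thm}

\textbf{Remarks:}
\begin{itemize}
\item The restriction on $S$ in Theorem \ref{T3}(ii) is necessary. If $S=\lambda I_N$, the pair $(I_N,0)$ has rate at least $\lambda$ by the Bakry--Émery criterion \cite{BGL}.
\item One cannot take $C=1$ for all $r$ in Theorem \ref{T2}. Differentiating the $\chi^2$ inequality at $t=0$ would give $r\,\mathrm{Var}_\mu f\leq\int\na f\cdot D\na f\,\dd\mu$, which does not involve $b$.
\item These are results on the continuous-time problem. The drifts contain fast oscillations, and we make no claim about the cost of simulating them.
\item Several ingredients are classical. That a shear flow acts as an additional diffusion goes back to Taylor \cite{Tay}, and we use the usual two-scale correctors \cite{BLP}; iterated shears appear in \cite{AV}. The decomposition of a matrix field into rank-one pieces, treated one after the other, is Nash's \cite{Nash}. The route from a Harnack inequality and an $L^2$ decay to an entropy decay follows \cite{BWY,Wang2} (see also \cite{MW}); here we have to follow it without losing the rate.
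\end{itemize}

\section{Proofs}

We first prove two lemmas, common to Theorems \ref{T1} and \ref{T2}, which allow us to replace noise by drift. Call $w\in C_c^\infty(\R^N;\R^N)$ \emph{transverse} if there is a constant unit vector $\xi$ with $w\cdot\xi\equiv0$ and $\xi\cdot D\xi>0$.

\begin{lem}\label{shear}
Let $M$ be a field, let $w$ be transverse, and set
\[\alpha=\xi\cdot M\xi>0,\qquad J_\delta=\sqrt{2\alpha}\,\cos(\xi\cdot x/\delta)\,(w\xi^T-\xi w^T).\]
For every smooth $f$ there are smooth functions $f_\delta$, equal to $f$ outside $\supp w$, such that, as $\delta\to0$,
\[\sup|f_\delta-f|+\sup|L_{M+J_\delta}f_\delta-L_{M+ww^T}f|=O(\delta).\]
The same holds with $M+J_\delta$ and $M+ww^T$ replaced by their transposes.
\end{lem}

\begin{proof}
Let $\widehat M(x,y)=M+\sqrt{2\alpha}\cos y\,(w\xi^T-\xi w^T)$. Then
\[\widehat M\xi=M\xi+\sqrt{2\alpha}\cos y\;w,\qquad\xi^T\widehat M=\xi^TM-\sqrt{2\alpha}\cos y\;w^T,\qquad\xi^T\widehat M\xi=\alpha.\]
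On functions $F(x,y)$ evaluated at $y=\xi\cdot x/\delta$, the operator $L_{M+J_\delta}$ acts as $\delta^{-2}\alpha\partial_y^2+\delta^{-1}\mathcal A_1+\mathcal A_2$, where
\[\mathcal A_1F=\partial_y(\xi^T\widehat M\na F)+\dv_\mu(\widehat M\xi\,\partial_yF),\qquad\mathcal A_2F=\dv_\mu(\widehat M\na F),\]
and $\na$, $\dv_\mu$ act on $x$ only. The function $f_1=\sqrt{2/\alpha}\,\sin y\,(w\cdot\na f)$ solves $\alpha\partial_y^2f_1+\mathcal A_1f=0$. The mean in $y$ of $\mathcal A_1f_1$ is $\dv_\mu(ww^T\na f)$, and that of $\mathcal A_2f$ is $L_Mf$. Hence
\[G=\mathcal A_1f_1+\mathcal A_2f-L_{M+ww^T}f\]
is a trigonometric polynomial in $y$ with zero mean, whose coefficients are smooth and vanish outside $\supp w$. Let $f_2$ be the solution with zero mean of $\alpha\partial_y^2f_2=-G$, and $f_\delta=f+\delta f_1+\delta^2f_2$. Then
\[L_{M+J_\delta}f_\delta-L_{M+ww^T}f=\delta(\mathcal A_1f_2+\mathcal A_2f_1)+\delta^2\mathcal A_2f_2,\]
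which is $O(\delta)$ uniformly. For the transposes, apply this to $M^T$ and $-w$.
\end{proof}

\begin{lem}\label{approx}
Let $M'$ be a field and let $M=M'+\sum_{k\in I}w_kw_k^T$ be a conservative field satisfying Hörmander's condition, the $w_k$, $k\in I$, being transverse. Let $\beta>0$ and $\varphi\in C_c^\infty$. There are conservative fields $M_n=M'+J_n$, with $J_n$ antisymmetric and vanishing outside $\bigcup_{k\in I}\supp w_k$, whose resolvents and semigroups satisfy
\begin{equation}\label{conv}
R^n_\beta\varphi\to R_\beta\varphi\ \text{ uniformly},\qquad P_t^n\to P_t\ \text{ and }\ P_t^{n*}\to P_t^*\ \text{ strongly in }L^2(\mu).
\end{equation}
If $R>0$ is given and $J_n$ is also allowed to be non-zero in $B_{R+1}$, the $M_n$ can be chosen to satisfy Hörmander's condition on $\overline B_R$.
\end{lem}

\begin{proof}
Take a sequence $(\psi_i)$ in $C_c^\infty$, dense in $L^2(\mu)$, with $\psi_1=\varphi$. The functions $R_\beta\psi_i$ and $R^*_\beta\psi_i$ are bounded, and smooth by hypoellipticity. Fix $n$. We approximate the functions $W,R_\beta\psi_1,\dots,R_\beta\psi_n$ for $L_M$, and simultaneously their starred analogues for $L_{M^T}$.

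Enumerate $I$ as $1,2,\dots$ At step $k$, use Lemma \ref{shear} to replace the term $w_kw_k^T$ of the current field by a shear $J_\delta$, and to correct the current functions. Take $\delta$ so small that all the errors are at most $2^{-k}/n$. Step $k$ changes nothing outside $\supp w_k$, so the procedure is stationary on every compact set. It yields $M_n$ and, for each function $f$ in our list, a smooth $f_n$ with
\begin{equation}\label{test}
\sup|f_n-f|+\sup|L_{M_n}f_n-L_Mf|\leq1/n,
\end{equation}
and similarly for the transposes. For $f=W$ this gives $L_{M_n}(f_n+1)\leq(C+1)(f_n+1)$, so $M_n$ is conservative. For $f=R_\beta\psi_i$, both $f_n$ and $L_{M_n}f_n$ are bounded, and Itô's formula gives $f_n=R_\beta^n(\beta-L_{M_n})f_n$. Since $(\beta-L_{M_n})f_n\to\psi_i$ uniformly, $R_\beta^n\psi_i\to R_\beta\psi_i$ uniformly. The same is true for the adjoints, and \eqref{conv} follows from the Trotter--Kato theorem \cite[Chapter 1, Theorem 6.1]{EK}.

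For the last claim, choose orthonormal coordinates in which $D$ is diagonal and $D_{11}>0$. Take $\zeta\in C_c^\infty(B_{R+1})$ equal to $1$ near $\overline B_R$, and add to $M_n$ the antisymmetric field
\[\gamma^{-3/2}\zeta(x)\sum_{j=2}^N\sin(j\gamma x_1)(e_1e_j^T-e_je_1^T).\]
This adds to $L_{M_n}$ a vector field $Z$, and to $L_{M_n^T}$ the vector field $-Z$, where $Z$ is supported in $B_{R+1}$ and is $O(\gamma^{-1/2})$. So \eqref{test} persists for large $\gamma$, with $2/n$ in place of $1/n$, which is enough. Up to constants, the iterated brackets of the new drift with $Y_1=\sqrt{D_{11}}\,\partial_1$ are, on $\overline B_R$ and for $1\leq m\leq2N-2$,
\[\gamma^{\frac12-m}\partial_1^m(Y_0\pm Z)=\pm\sum_{j=2}^Nj^{m+1}\cos^{(m)}(j\gamma x_1)\,e_j+O(\gamma^{-1/2}).\]
The leading terms span $e_1^\perp$. Indeed, if $z$ is orthogonal to all of them, then $y\mapsto\sum_{j\geq2}z_jj^2\sin(jy)$ vanishes at $y=\gamma x_1$ together with its first $2N-3$ derivatives. It solves a linear differential equation of order $2N-2$, so it is identically zero. By periodicity in $y$ the spanning is uniform, and Hörmander's condition holds on $\overline B_R$ for large $\gamma$.
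\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Upper bound.} Let $V=\frac12x^TSx$ and let $b$ be Lipschitz. Then $b\cdot\na V=\na\cdot b$ is bounded, and $\na V\cdot D\na V\leq N|Sx|^2\leq2N\lambda V$. The generator $L$ therefore satisfies $LV\geq-2N\lambda V-C_0$, so that
\[\E V(X_t)\geq e^{-2N\lambda t}\,\E V(X_0)-C_0t.\]
Let $\nu$ be the translate of $\mu$ by $x_0$, for which $\ent(\nu|\mu)=V(x_0)\leq\int V\dd\nu$. The variational formula for the entropy gives $\ent(\nu P_t|\mu)\geq\frac12\E V(X_t)-\ln\int e^{V/2}\dd\mu$. Letting $|x_0|\to\infty$ in \eqref{rate}, we get $Ce^{-2rt}\geq\frac12e^{-2N\lambda t}$ for all $t$. Hence $r\leq N\lambda$.

\medskip
\emph{Lower bound.} Fix $0<r_1<r_2<N\lambda$ and $\Lambda>0$. We construct a pair with rate at least $r_1/(1+r_1/\Lambda)$, which suffices. Choose coordinates such that $V$ is minimal at $0$ and $Se_1=\lambda e_1$. Then $U=V-V(0)$ is comparable to $|x|^2$. Set
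\[D=N(1-\eta)e_1e_1^T+\eta I_N,\qquad\text{with $\eta\in(0,1)$ such that }N(1-\eta)\lambda>r_2.\]
All the diffusions in this proof have smooth Lipschitz coefficients. Their semigroups thus preserve bounded Lipschitz functions, and the integrations by parts below are justified by the Gaussian tails of $\mu$. Recall that $\mu$ satisfies a logarithmic Sobolev inequality \cite{BGL}. By uniform integrability and Rellich's theorem, it implies that $H^1(\mu)$ embeds compactly in $L^2(\mu)$.

\emph{Step 1: the drift at infinity.} Let $J_0$ be a smooth antisymmetric field such that
\[J_0(x)=\omega\,\frac{e_1x^T-xe_1^T}{|x|}\qquad\text{for }|x|\geq1.\]
Since $\na^kJ_0=O(|x|^{-k})$, the associated drift \eqref{bJ} is Lipschitz. Let $\vartheta\in[0,\pi]$ be the angle between $x$ and $e_1$, so that $\cos\vartheta=x_1/|x|$ and $|\na\cos\vartheta|=\sin\vartheta/|x|$. Let $W$ be smooth and positive, with $W=Ue^{-\cos\vartheta}$ for $|x|\geq1$. Then $W$ is comparable to $1+|x|^2$, $|\na W|^2\leq CW$, and $\na^2W$ is bounded. For $|x|\geq1$,
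\[L_{D+J_0}W=W\Big(-\frac{\na V\cdot D\na V}U+D\na V\cdot\na\cos\vartheta-J_0\na V\cdot\na\cos\vartheta\Big)+O(1).\]
On the axis $\R e_1$, strong convexity gives $(\partial_1V)^2\geq2\lambda U$. The point $x$ is at distance $|x|\sin\vartheta$ from this axis, and both sides have gradients $O(|x|)$. Hence $(\partial_1V)^2\geq(2\lambda-C\sin\vartheta)U$ everywhere. Moreover $|D\na V\cdot\na\cos\vartheta|\leq C\sin\vartheta$ and
\[J_0\na V\cdot\na\cos\vartheta=\omega\,\frac{x\cdot\na V}{|x|^2}\sin^2\vartheta\geq\omega\min\sigma(S)\sin^2\vartheta.\]
The bracket is thus at most $-2N(1-\eta)\lambda+C\sin\vartheta-\omega\min\sigma(S)\sin^2\vartheta$, where $C$ does not depend on $\omega$. We fix $\omega$ so large that this is at most $-2r_2$. Then
\begin{equation}\label{lyap}
L_{D+J_0}W\leq-2r_2W+C.
\end{equation}

\emph{Step 2: the drift in the bulk.} Let $\chi_K\in C_c^\infty$ be equal to $1$ on $B_K$, and let $M=D+J_0+K\chi_K^2I_N$. For $K$ large,
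\[\int\na f\cdot M\na f\,\dd\mu\geq(2\Lambda+1)\mathrm{Var}_\mu f\qquad\text{for all }f\in H^1(\mu).\]
Otherwise, by the compact embedding, a sequence of centred and normalized counterexamples would converge in $L^2(\mu)$ to a function with zero gradient, which is absurd. Thus $\|P_1\|_0\leq e^{-2\Lambda-1}$, where $\|\cdot\|_0$ is the operator norm on centred functions of $L^2(\mu)$.

The field $M$ is elliptic and conservative (use $1+|x|^2$), and the vector fields $\sqrt K\chi_Ke_i$ are transverse. Lemma \ref{approx} provides fields $M_n=D+J_0+J_n$ with $J_n$ compactly supported. Let $f_n$ be centred with $\|f_n\|_2=1$. The energy inequality
\[2\eta\int_0^1\|\na P_s^nf_n\|_2^2\,\dd s\leq1\]
gives $s_n\in[0,1]$ such that $g_n=P^n_{s_n}f_n$ is bounded in $H^1(\mu)$. Along a subsequence, $g_n\to g$ in $L^2(\mu)$, and then $\|P_2^nf_n\|_2\leq\|P_1^ng_n\|_2\to\|P_1g\|_2\leq e^{-2\Lambda-1}$. Hence $\|P^n_2\|_0\leq e^{-2\Lambda}$ for $n$ large.

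We fix such an $n$, and from now on $L$ and $P_t$ refer to $M_n$. The drift is Lipschitz, \eqref{lyap} holds for $L$ with another constant, and
\begin{equation}\label{L2}
\|P_s\|_0\leq Ce^{-\Lambda s}.
\end{equation}

\emph{Step 3: hyperboundedness.} Choose $\theta>0$ such that $\theta\na W\cdot D\na W\leq2(r_2-r_1)W$ and $\int e^{\theta W}\dd\mu<\infty$. Let $\theta_t=\theta e^{-2r_1t}$. By \eqref{lyap}, the function $u=\exp(\theta_tW+C\int_0^t\theta_s\dd s)$ satisfies $Lu\leq\partial_tu$. Therefore
\begin{equation}\label{expo}
P_t(e^{\theta W})\leq Ce^{\theta_tW}.
\end{equation}
Since the drift is Lipschitz and $D$ is invertible, Wang's Harnack inequality \cite{Wang1} holds:
\[|P_1f(x)|^p\leq P_1(|f|^p)(y)\exp\Big(\frac{Cp}{p-1}|x-y|^2\Big)\qquad\text{for all }p>1.\]
(Apply Girsanov's theorem to $X_t+(1-t)(y-x)$, then Hölder's inequality.) Integrating in $y\in B_1$ against $\mu$ and fixing $p$ large, we get $|P_1f|\leq Ce^{\theta W}\|f\|_p$. With \eqref{expo}, this gives
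\[\|P_{t+1}f\|_q\leq C\|f\|_p\qquad\text{for }q=e^{2r_1t},\]
where $C$ is independent of $t$. Finally, by Gross's theorem \cite{Gross}, whose proof is not affected by the antisymmetric part of $L$, there is $t_0$ such that $\|P_{t_0}f\|_p\leq\|f\|_2$.

\emph{Step 4: entropy decay.} Take $t$ such that $q\geq2$, and let $T=t+1+t_0+s$. For centred $g$, Step 3 and \eqref{L2} give $\|P_Tg\|_q\leq Ce^{-\Lambda s}\|g\|_2$, with $C\geq1$. We choose $s=(r_1t+\ln C)/\Lambda$, so that $\|P_Tg\|_q\leq q^{-1/2}\|g\|_2$.

For centred $g$ and constant $c$ one has $\|c+g\|_q^2\leq c^2+(q-1)\|g\|_q^2$. Indeed $u\mapsto\|c+ug\|_q^2$ has zero derivative at $0$ and, by Hölder's inequality, second derivative at most $2(q-1)\|g\|_q^2$. It follows that $\|P_Tf\|_q\leq\|f\|_2$ for all $f$.

Let $h$ be a probability density with respect to $\mu$, bounded above and below, and let $h_T=P_T^*h$. Jensen's inequality and the variational formula give
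\begin{align*}
\int h_T\ln h_T\,\dd\mu=2\int h\,P_T(\ln\sqrt{h_T})\,\dd\mu&\leq\frac2q\int h\ln\big(P_T\sqrt{h_T}\big)^q\dd\mu\\
&\leq\frac2q\Big(\int h\ln h\,\dd\mu+\ln\|P_T\sqrt{h_T}\|_q^q\Big).
\end{align*}
The last term is non-positive, because $\|\sqrt{h_T}\|_2=1$. By truncation and lower semicontinuity, $\ent(\nu P_T|\mu)\leq2e^{-2r_1t}\ent(\nu|\mu)$ for all $\nu$. As $T=(1+r_1/\Lambda)t+\text{const}$ and the entropy is non-increasing, the rate is at least $r_1/(1+r_1/\Lambda)$.
\end{proof}

For Theorem \ref{T2} we will start from a fast reversible diffusion and replace its additional noise by shears. The convergence \eqref{conv} does not by itself control the total variation, and a degenerate $D$ gives no smoothing that is obviously uniform in $n$. The next lemma shows that it is enough to leave the operator unchanged on one open set.

\begin{lem}\label{window}
Let $O$ be open, let $\varphi\in C_c^\infty(O)$ with $0\leq\varphi\leq1$ and $m=\int\varphi\,\dd\mu>0$, and let $0<\varepsilon\leq m/2$. There is $\ell=\ell(m,\varepsilon)$ with the following property. Suppose that $M$ is conservative, satisfies Hörmander's condition, and $d_M(\tau)\leq\varepsilon$. Suppose that the $M_n$ are conservative, equal to $M$ on $O$, and satisfy \eqref{conv} with $\beta=1/\tau$. Then $d_{M_n}(\ell\tau)\leq3\varepsilon$ for $n$ large.
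\end{lem}

\begin{proof}
Let $T$ be the hitting time of $\supp\varphi$ by the diffusion of $M_n$. Since $P_t\varphi\geq m/2$ for $t\geq\tau$, we have $\beta R_\beta\varphi\geq m/(2e)$. Thus, for $n$ large and all $x$,
\[\E_xe^{-T/\tau}\geq\beta R_\beta^n\varphi(x)\geq m/6.\]
With $s=\ln(12/m)$ this gives $\PP_x(T\leq s\tau)\geq m/12$. Choose an integer $j$ with $(1-m/12)^j\leq\varepsilon$, and let $\ell=js+1$. By the Markov property, $\PP_x(T>(\ell-1)\tau)\leq\varepsilon$. The distance to $\mu$ being non-increasing in time, the strong Markov property at $T$ yields
\[d_{M_n}(\ell\tau)\leq\varepsilon+\sup_{y\in\supp\varphi}\|\delta_yP^n_\tau-\mu\|_{TV}.\]
It remains to show that $\|\delta_yP_\tau^n-\delta_yP_\tau\|_{TV}\to0$ uniformly on $\supp\varphi$.

Let $f_n$ be any continuous functions with values in $[0,1]$, and $v_n(t,x)=P_t^nf_n(x)-P_tf_n(x)$. The $v_n$ are continuous, bounded by $1$, and solve the \emph{same} hypoelliptic equation $\partial_tv=L_Mv$ on $(0,\infty)\times O$. Continuous solutions of this equation are smooth. By the closed graph theorem, the $C^0_{loc}$ and $C^\infty$ topologies coincide on them, so $(v_n)$ is locally equicontinuous. On the other hand, for $\psi\in C_c^\infty(O)$,
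\[\Big|\int\psi\,v_n(\tau,\cdot)\,\dd\mu\Big|\leq\|P_\tau^{n*}\psi-P_\tau^*\psi\|_2\to0.\]
Hence $v_n(\tau,\cdot)\to0$ uniformly on $\supp\varphi$. Since the $f_n$ are arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: a uniformly ergodic reversible diffusion.} We construct a smooth symmetric matrix $a(x)\geq\frac12I_N$ such that $L_a$ is conservative and $d_a(t)\to0$.

Let $\pi(r,\theta)$ be the density of $\mu$ in polar coordinates, and $p(r)=\int\pi(r,\theta)\dd\theta$. The function $\pi p'/p-\partial_r\pi$ has zero mean on the unit sphere, which is connected. It is thus equal to $\Delta_\theta u$ for a function $u(r,\theta)$ that is smooth for $r>0$. The tangential vector field $y=r\na_\theta u/\pi$ then satisfies
\[\dv_\mu(e_r+y)=p'/p,\qquad\text{where }e_r=x/|x|.\]

Choose radii $r_k\geq1$, $k\geq1$, with $r_{k+1}\geq r_k+1$ and $\int_{r_k}^\infty p\leq2^{-k}$. By the Cauchy--Schwarz inequality, $\int_{r_k}^{r_k+1}\dd r/p\geq2$. So there is a smooth radial function $W\geq1$ on $\R^N$ with $0<W'\leq1/p$ for $r\geq1$ and $1\leq W(r_{k+1})-W(r_k)\leq2$. Then $W\to\infty$ and $W\in L^2(\mu)$. For $r\geq1$ define
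\[A(r)=\frac{1+\int_r^\infty W^2p}{pW'}\geq1,\qquad a=A\,(e_r+y)(e_r+y)^T+(1+|y|^2)(I_N-e_re_r^T).\]
We have $a\geq\frac12I_N$, by the inequality $(s+t)^2\geq\frac12s^2-t^2$. Also $a\na W=AW'(e_r+y)$, so that
\[L_aW=(pAW')'/p=-W^2.\]
Inside $B_2$ we interpolate between $a$ and $I_N$, to obtain a smooth matrix on $\R^N$.

Now $L_aW$ is bounded above, so $L_a$ is conservative. Outside $B_2$ we have $L_a(-1/W)\leq-1$. Hence the mean hitting time of $\overline B_2$ is at most $1$ from every point, and $\overline B_2$ is reached before time $2$ with probability at least $\frac12$. By ellipticity, the density of the process killed outside $B_3$ is bounded below on $[1,3]\times\overline B_2\times\overline B_2$. So $\delta_xP_3$ dominates a non-zero measure independent of $x$, and Doeblin's theorem gives $d_a(t)\to0$.

\emph{Step 2: decomposition.} For $K$ large, $Q=Ka-D$ is positive definite. We claim that $Q=\sum_kw_kw_k^T$, where the $w_k$ are transverse, with locally finite supports of diameter at most $1$.

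Let $v$ be an eigenvector of $D$ with a positive eigenvalue. Call $u$ \emph{good} if $u\notin\R v$. For a good $u$, the projection $\xi$ of $v$ on $u^\perp$ satisfies $\xi\cdot v\neq0$, hence $\xi\cdot D\xi>0$. So $cu$ is transverse for every scalar function $c\in C_c^\infty$.

Fix good vectors $u_i$ such that the $u_iu_i^T$ form a basis of the symmetric matrices. Given $x_0$, the matrix $Q(x_0)-\delta\sum u_iu_i^T$ is positive definite for small $\delta>0$. It can be written $\sum_{j=1}^N\tilde u_j\tilde u_j^T$ with good vectors $\tilde u_j$: take the columns of its square root multiplied on the right by a generic orthogonal matrix. Near $x_0$ we then have
\[Q(x)=\sum_ic_i(x)u_iu_i^T+\sum_j\tilde u_j\tilde u_j^T,\]
where the $c_i$ are smooth and close to $\delta$, hence have smooth square roots. A locally finite partition of unity $\sum\chi_l^2=1$ with small supports proves the claim.

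\emph{Step 3: removing the additional noise.} Let $O_1=\{|x|>3\}$ and $O_2=B_1$. For $i=1,2$, fix $\varphi_i$ in $O_i$ as in Lemma \ref{window}, with integral $m_i$. We may assume that $\varepsilon'=\varepsilon/9$ is at most $\min(m_1,m_2)/6$. Set
\[\ell_1=\ell(m_1,\varepsilon'),\qquad\ell_2=\ell(m_2,3\varepsilon'),\qquad\tau'=\tau/(\ell_1\ell_2).\]
These numbers do not depend on $K$. Since $d_{Ka}(t)=d_a(Kt)$, we can choose $K$ so large that $M^{(0)}=Ka=D+\sum w_kw_k^T$ satisfies $d_{M^{(0)}}(\tau')\leq\varepsilon'$.

Let $I_1$ be the set of indices $k$ such that $\supp w_k$ meets $\overline B_1$, and let $I_2$ be its complement. For $k\in I_1$, $\supp w_k\subset\overline B_2$. Apply Lemma \ref{approx} to $M^{(0)}$, with $I=I_1$, $R=2$, $\beta=1/\tau'$ and $\varphi=\varphi_1$. The resulting fields equal $M^{(0)}$ on $O_1$. They satisfy Hörmander's condition everywhere, because they are elliptic outside $\overline B_2$. By Lemma \ref{window}, one of them,
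\[M^{(1)}=D+\sum_{k\in I_2}w_kw_k^T+J^{(1)},\]
satisfies $d_{M^{(1)}}(\ell_1\tau')\leq3\varepsilon'$.

Next apply Lemma \ref{approx}, without its last part, to $M^{(1)}$, with $I=I_2$, $\beta=1/(\ell_1\tau')$ and $\varphi=\varphi_2$. The resulting fields equal $M^{(1)}$ on $O_2$ and are of the form $D+J$. By Lemma \ref{window}, one of them satisfies $d_{D+J}(\tau)\leq9\varepsilon'=\varepsilon$. This is the first assertion.

\emph{Step 4: entropies.} We recall why a contraction in total variation implies one for every $\Phi$-entropy (see \cite{DLM}). For a density $h$ and $s>0$, let $g=h-s$ and $E_s(h)=\min(\int g_+\dd\mu,\int g_-\dd\mu)$. For convex $\Phi\in C^2(0,\infty)$, Taylor's formula gives
\[\int\Phi(h)\,\dd\mu-\Phi(1)=\int_0^\infty\Phi''(s)E_s(h)\,\dd s.\]
Moreover $E_s(P_\tau^*h)=E_s(h)-\int\min(P_\tau^*g_+,P_\tau^*g_-)\dd\mu$. Any two initial laws are within distance $2\varepsilon$ at time $\tau$, so the last integral is at least $(1-2\varepsilon)E_s(h)$. Thus every $\Phi$-entropy is multiplied by at most $2\varepsilon$ in time $\tau$, and it is non-increasing in time. Taking $2\varepsilon=1/C$ and $\tau=\ln C/(2r)$, the factor at time $t$ is at most $C^{-\lfloor t/\tau\rfloor}\leq Ce^{-2rt}$.
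\end{proof}

The last theorem rests on the fact that a drift with $\na\cdot b=0$ does not contribute to the contraction of volumes. Write $|E|$ for the Lebesgue measure of $E$, and set
\[K_h=\{V\leq h\},\qquad A_t=\int_0^t\tr\big(D\na^2V(X_s)\big)\dd s.\]
For a fixed Brownian path, $x\mapsto X_t$ is smooth and injective where it is defined, with Jacobian $e^{-A_t}$. If $X_0$ is uniform on $K_h$, we therefore have, for every Borel set $E$ and every $c\in\R$,
\begin{equation}\label{jac}
\PP(X_t\in E,\ A_t\leq c)\leq e^c\,|E|/|K_h|.
\end{equation}

\begin{lem}\label{volume}
Let $V\geq0$ with $\int e^{-V/2}<\infty$, and let $(D,b)\in\mathcal I_0(V)$. Suppose that there are $h_j\to\infty$, $\alpha>0$ and $\kappa\geq0$ such that:
\begin{enumerate}
\item[(a)] $|K_{\theta h_j}|/|K_{h_j}|\to\theta^\alpha$ for all $\theta\in(0,1)$;
\item[(b)] if $X_0$ is uniform on $K_{h_j}$, then $\limsup_j\PP(A_t>\kappa t+1)\leq\frac14$ for every $t$.
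\end{enumerate}
Then $\rho(D,b)\leq\kappa/(2\alpha)$.
\end{lem}

\begin{proof}
Fix $t$ and define $\theta$ by $e^{\kappa t+1}\theta^\alpha=\frac14$. Let $\nu_j$ be the uniform law on $K_{h_j}$, so that $\ent(\nu_j|\mu)\leq h_j+O(1)$. Let $E=\{V>\theta h_j\}$. By \eqref{jac}, (a) and (b), $\nu_jP_t(E)\geq\frac12-o(1)$, whereas $\mu(E)=O(e^{-\theta h_j/2})$. Hence
\[\ent(\nu_jP_t|\mu)\geq\nu_jP_t(E)\ln\frac1{\mu(E)}-\ln2\geq\Big(\frac\theta4-o(1)\Big)h_j.\]
So \eqref{rate} implies $Ce^{-2rt}\geq\theta/4$ for all $t$. As $\theta$ is a constant multiple of $e^{-\kappa t/\alpha}$, we get $2r\leq\kappa/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For (i), Lemma \ref{volume} applies with $\alpha=N/2$ and $\kappa=\tr(DS)\leq N\lambda$.

For (ii), assume that $S$ is diagonal with $S_{NN}<\lambda$. Let $g$ be smooth, with $g=0$ on $(-\infty,0]$, $g'=1$ on $[1,\infty)$ and $0\leq g''\leq2$. Let $r_1=2$, $r_{j+1}=\exp(r_j^3)$, and
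\[V(x)=\frac12x^TSx+F(x_N),\qquad F(z)=\sum_{j\geq1}r_j^2\,g(|z|-r_j).\]
Then $V$ is smooth and $\na^2V\geq S$. Let $(D,b)\in\mathcal I_0(V)$ and $\kappa=\tr(DS)$, so that
\[\tr(D\na^2V)=\kappa+D_{NN}F''(x_N).\]
We will use the fact that, if convex functions converge locally uniformly to a coercive one, the volumes of their sublevel sets converge at every level above the minimum.

\emph{Case $D_{NN}=0$.} Here $A_t=\kappa t$, so (b) holds. Take $h_j=r_j^{7/2}$. For $y\in\R^{N-1}$ and $z\in\R$,
\[h_j^{-1}V\big(h_j^{1/2}y,\,r_j^{3/2}z\big)\longrightarrow\frac12\sum_{i<N}S_{ii}y_i^2+|z|\]
locally uniformly, the term $|z|$ coming from the $j$-th term of $F$. So (a) holds with $\alpha=(N+1)/2$, and $\rho(D,b)\leq\frac N{N+1}\lambda$.

\emph{Case $D_{NN}>0$.} Here $\kappa\leq N\lambda-(\lambda-S_{NN})D_{NN}<N\lambda$. Take $h=h_j=r_{j+1}$. Then $h^{-1}V(h^{1/2}x)\to\frac12x^TSx$ locally uniformly. So (a) holds with $\alpha=N/2$, and $|K_h|$ is of order $h^{N/2}$.

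To check (b), let $T$ be the exit time of $G=\{V<8h\}$. This set lies in a ball of radius $O(h^{1/2})$. For large $j$, only the first $j$ terms of $F$ are thus non-zero on $G$, and there $\tr(D\na^2V)\leq\kappa_j:=\kappa+2Nr_j^2$. Since $b\cdot\na V=0$, we also have $LV\leq\kappa_j$ on $G$. Hence
\[\PP(T\leq t)\leq\frac{h+\kappa_jt}{8h}\longrightarrow\frac18.\]
On $\{T>s\}$ we have $A_s\leq\kappa_js$, so \eqref{jac} gives
\[\E\big[(A_t-\kappa t)\mathbf 1_{T>t}\big]\leq\frac{Nte^{\kappa_jt}}{|K_h|}\int_GF''(x_N)\,\dd x\leq Cte^{\kappa_jt}h^{-1/2}\sum_{i\leq j}r_i^2.\]
This tends to $0$, because $h^{1/2}=\exp(r_j^3/2)$. As $A_t\geq\kappa t$, Markov's inequality gives (b). Therefore $\rho(D,b)\leq\kappa/N<\lambda$.
\end{proof}

\section{An illustration and some questions}

The standard Gaussian law, $S=I_N$, shows the difference between the three classes. No linear drift, and by Theorem \ref{T3} no drift that conserves $|x|$, improves on the rate $1$. Far from the origin, the drift of Theorem \ref{T1} is
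\[b(x)=\omega\Big(|x|\,e_1-\frac{x_1}{|x|}\,x\Big)+O\Big(\frac1{|x|}\Big).\]
Its leading term moves points along the meridians of each sphere, from the pole $-e_1$ to the pole $e_1$. A linear drift rotates the spheres, so the friction $D\na V$ is shared between all $N$ directions. This drift instead keeps the process near the axis on which almost all the friction acts, which explains the factor $N$. The small remainder compensates for the compression of the spheres and keeps $\mu$ invariant.

Some questions are left open. We do not know whether the supremum in Theorem \ref{T1} is attained; our matrices $D$ are invertible and tend to one of rank one. Theorem \ref{T2} gives no bound on the size of $b$ in terms of $\tau$, and by Theorem \ref{T1} this drift cannot be Lipschitz in general. Finally, Theorem \ref{T3}(ii) shows that no drift $J\na V$ reaches $\max\sigma(S)$, but it does not determine the supremum of the rates of these drifts.

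\end{document}
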